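\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\begin{document}

\begin{center}
{\LARGE\bf Semi-Hamiltonian systems as limits of reductions\\[2mm] of the universal Whitham hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract}

Odesskii proved that the universal Whitham hierarchy is integrable by hydrodynamic reductions in every genus. We show that its reductions approximate all integrable diagonal systems of hydrodynamic type. Every analytic semi-Hamiltonian system with $N$ components agrees to order $n$ with a reduction of genus $O(N^2n^2)$, and these reductions converge to it on a fixed polydisc. For Egorov systems and Gibbons--Tsarev reductions, the least genus in which all jets of order $n$ occur is $N(N-1)n^2/6+O(n)$.

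\tableofcontents

\section{Introduction}

\subsection{Integrable systems of hydrodynamic type}

Consider a collection of commuting diagonal (1+1)-dimensional systems
\begin{equation}\label{hyd}
r^i_{t_m}=\lambda^i_m(r^1,\dots,r^N)\,r^i_x,\qquad i=1,\dots,N,\quad m=1,\dots,M,
\end{equation}
where $N\ge2$, $t_1=x$ and $\lambda^i_1=1$. All functions of $r$ in this paper are holomorphic near $r=0$, and $\partial_i=\partial/\partial r^i$.

{\bf Definition 1.1.} A Darboux datum is a solution $(\beta_{ij},\psi^m_i)$ of the system
\begin{equation}\label{dar}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad \partial_j\psi^m_i=\beta_{ij}\psi^m_j,\qquad m=1,\dots,M,
\end{equation}
where $i,j,k$ are distinct. It is symmetric if $\beta_{ij}=\beta_{ji}$.

If all $\psi^1_i(0)\ne0$, the speeds
\begin{equation}\label{speed}
\lambda^i_m=\psi^m_i/\psi^1_i
\end{equation}
define commuting systems (\ref{hyd}). By Tsarev's theory \cite{Ts} all semi-Hamiltonian systems arise in this way. Namely, a system with distinct speeds $\lambda^i$ is semi-Hamiltonian if
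$$\Gamma_{ij}:=\frac{\partial_j\lambda^i}{\lambda^j-\lambda^i}=\partial_j\ln H_i$$
for some functions $H_i$. Then $\beta_{ij}=\partial_jH_i/H_j$ and $\psi^m_i=\lambda^i_mH_i$ satisfy (\ref{dar}) for any flows $\lambda_m$ commuting with the system. Systems that admit a symmetric datum are called Egorov systems.

{\bf Definition 1.2.} The $n$-jet of a function is its Taylor series modulo the $n$-th powers of its variables.

\subsection{Hydrodynamic reductions and moduli of curves}

An integrable (2+1)-dimensional quasilinear system has many reductions of the form (\ref{hyd}). They are parametrized by the solutions of a Gibbons--Tsarev (GT) system \cite{GT,FK,OS}.

{\bf Example 1.1.} For the dispersionless KP equation the GT system is
$$\partial_ip_j=\frac{\partial_iu}{p_i-p_j},\qquad \partial_i\partial_ju=\frac{2\,\partial_iu\,\partial_ju}{(p_i-p_j)^2}.$$
Its solutions give symmetric data with $\beta_{ij}=\sqrt{\partial_iu}\sqrt{\partial_ju}/(p_i-p_j)^2$.

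Odesskii \cite{Od} constructed a GT system on the moduli space of curves of each genus. He deduced that Krichever's universal Whitham hierarchy \cite{Kr} is integrable by hydrodynamic reductions. In a fixed genus the solutions of his system depend on $2N$ functions of one variable, whereas $\beta$ in (\ref{dar}) depends on $N(N-1)$ functions of two variables. We ask which systems (\ref{hyd}) are reached as the genus grows, and how large the genus must be.

The closest earlier results known to us are the following. Dubrovin \cite{Du} and Kokotov and Korotkin \cite{KK} obtained particular symmetric data from Hurwitz spaces. In \cite{DN,XZ} spectral curves are attached to semisimple conformal Frobenius manifolds, whose coefficients $\beta_{ij}$ depend on finitely many parameters. Ganzha \cite{Ga} proved that iterated Ribaucour transformations produce all jets of triply orthogonal coordinate systems. Our results are completeness statements of a similar kind, for reductions of the Whitham hierarchy on compact curves.

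\subsection{Plan of the paper and main results}

In Section 2 we recall the hierarchy and its GT system. In Section 3 we compute the Darboux data of certain solutions of this system from the Bergman kernel of the initial curve.

In Section 4 we construct compact curves whose Bergman kernels have prescribed jets, with bounds that do not depend on the order of the jets (Proposition 4.2).

Section 5 contains our first main result (Proposition 5.1). Every collection (\ref{hyd}), (\ref{speed}) has the same $n$-jet as a reduction of the hierarchy with one puncture and genus $O(N^2n^2)$. The difference of the speeds is $O(2^{-n})$ on a fixed polydisc. Egorov systems are obtained from $N$-component solutions of Odesskii's GT system. General systems are obtained from $3N$-component solutions with a symmetry of order three.

Section 6 contains our second main result (Propositions 6.1 and 6.2). For fixed $N$ and $M$, the least genus in which GT reductions realize all $n$-jets of symmetric data equals
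\begin{equation}\label{sharp}
\frac{N(N-1)}{6}\,n^2+O(n).
\end{equation}

\section{The universal Whitham hierarchy and its GT system}

Let $X$ be a compact connected Riemann surface of genus $g$ with chosen $a$-cycles. Its Bergman kernel $W$ is the symmetric bidifferential with zero $a$-periods whose only singularity is $dz\,dz'/(z-z')^2$ on the diagonal. Fix $P\in X$ and a local parameter $z$ at $P$, and write
$$W(q,z)=\sum_{a\ge1}\omega_a(q)z^{a-1}dz,\qquad
W(z,z')=\Big(\frac1{(z-z')^2}+\sum_{a,b\ge1}w_{ab}z^{a-1}z'^{\,b-1}\Big)dz\,dz'.$$
The potentials $h_a=z^{-a}-\sum_bw_{ab}z^b/b$ are normalized Abelian integrals, and $dh_a=-\omega_a$.

{\bf Definition 2.1.} Let $A\ni1$ be a finite set of positive integers. The universal Whitham hierarchy with one puncture and times $t_a$, $a\in A$, is the system
\begin{equation}\label{wh}
\frac{\partial h_a(z)}{\partial t_c}=\frac{\partial h_c(z)}{\partial t_a},\qquad a,c\in A,
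\end{equation}
for a triple $(X,P,z)$ depending on the times. A hydrodynamic reduction consists of an immersed family of triples $(X,P,z)(r)$ and of systems (\ref{hyd}), (\ref{speed}) with these times, such that each solution $r(t)$ gives a solution of (\ref{wh}).

Equations (\ref{wh}) express the compatibility of $\partial\Phi/\partial t_a=h_a$. As functions on $X$, the potentials depend only on a finite jet of $z$. Eliminating $z$ therefore gives a hierarchy with finitely many fields, as in \cite{Od}.

Let $v$ denote the fields. The GT system of \cite{Od} can be written as
\begin{equation}\label{gt}
\partial_iv=\nu_i^2\,G(p_i)(v),\qquad \partial_ip_j=\nu_i^2F(p_i,p_j),\qquad
\partial_i\nu_j=\nu_i^2\nu_jF(p_i,p_j)_{p_j},\qquad i\ne j.
\end{equation}
Here $p_i$ are distinct points of $X\setminus\{P\}$ and $\nu_i\ne0$. The vector field $G(p)$ on the moduli space is the Schiffer variation at $p$. It is characterized by having a lift $G(p)+F(p,q)\partial_q$ to the universal curve which preserves $z$ and whose only singularity is $(p-q)^{-1}\partial_q$.

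In invariant terms, a solution of (\ref{gt}) is a family of triples with points $p_i$ and tangent vectors $\nu_i\partial_q$ at these points. Each $\partial_i$ must lift to a meromorphic vector field $D_i$ on the total space with two properties:

-- the only singularity of $D_i$ is the pole $\nu_i^2(p_i-q)^{-1}\partial_q$;

-- $D_i$ preserves $z$, and it preserves $p_j$ with its tangent vector for $j\ne i$.

The next statement is a form of the integrability theorem of \cite{Od}. We prove it in order to fix the formulas.

{\bf Proposition 2.1.} For a solution of (\ref{gt}) the functions
\begin{equation}\label{data}
\beta_{ij}=\nu_i\nu_jW(p_i,p_j),\qquad \psi^a_i=\nu_i\,\omega_a(p_i)
\end{equation}
form a symmetric Darboux datum. If all $\psi^1_i(0)\neq0$, the speeds $\psi^a_i/\psi^1_i$ define a hydrodynamic reduction. We call it a GT reduction.

{\bf Proof.} The Lie derivative of $W(q,q')$ along $D_k$ has zero $a$-periods and is regular on the diagonal. Its principal part at $q=p_k$ is $\nu_k^2W(p_k,q')\,dq/(q-p_k)^2$. This gives the Rauch formula
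\begin{equation}\label{rauch}
\mathcal L_{D_k}W(q,q')=\nu_k^2\,W(q,p_k)W(p_k,q').
\end{equation}
Evaluating it at the points $p_i$ and expanding at $P$, we get (\ref{dar}) and $\partial_iw_{ab}=\psi^a_i\psi^b_i$. Hence on solutions of the reduced systems
$$\frac{\partial w_{ab}}{\partial t_c}=\sum_i\frac{\psi^a_i\psi^b_i\psi^c_i}{\psi^1_i}\,r^i_x.$$
This is symmetric in $a,c$, which proves (\ref{wh}). The differentials $W(q,p_k)$ have different poles and $X$ is connected. Therefore the right hand sides of (\ref{rauch}) are linearly independent near $P$, and the family is immersed. $\Box$

{\bf Remark 2.1.} Rescaling the variables $r^i$ preserves (\ref{gt}). It acts on the data by
$$T_\kappa(\beta,\psi)=\big(\kappa^2\beta(\kappa^2r),\ \kappa\,\psi(\kappa^2r)\big),\qquad \kappa\ne0.$$
For any datum, $T_\kappa(\beta,\psi)$ tends to zero on each fixed polydisc as $\kappa\to0$. So it suffices to realize small data.

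\section{Darboux data and regluing of discs}

We use a version of the Zakharov--Manakov dressing method \cite{ZM}. Let $Q_{ij}(s,s')$ and $f^m_i(s)$ be bounded holomorphic functions for $|s|,|s'|<s_0$, where $i,j=1,\dots,N$. The operator
$$(\mathbf Qk)_i(s)=\sum_j\int_0^{r^j}Q_{ij}(s,s')k_j(s')\,ds'$$
has norm at most $N\max|r^j|\sup|Q_{ij}|$. When this number is less than $1$, put $K=(1-\mathbf Q)^{-1}Q$ and $k^m=(1-\mathbf Q)^{-1}f^m$. Denote by $\mathcal D(Q,f)$ the collection
\begin{equation}\label{dress}
\beta_{ij}=K_{ij}(r^i,r^j),\qquad \psi^m_i=k^m_i(r^i).
\end{equation}
The Goursat data of $(\beta,\psi)$ are the restrictions of $\beta_{ij}$ to the $(r^i,r^j)$-plane and of $\psi_i^m$ to the $r^i$-axis.

{\bf Proposition 3.1.} (a) $\mathcal D(Q,f)$ is a Darboux datum. Its $n$-jet depends only on the $n$-jets of $Q$ and $f$.

(b) The $n$-jet of a Darboux datum is determined by the $n$-jets of its Goursat data.

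(c) All Goursat data which are small enough on the polydisc of radius $s_0$ come from a pair $(Q,f)$ with $Q_{ii}=0$. This pair tends to zero with the data. For symmetric data, $Q_{ij}(s,s')=Q_{ji}(s',s)$.

{\bf Proof.} (a) Differentiate $K=Q+\mathbf QK$ and $k=f+\mathbf Qk$ in $r^l$ and apply $(1-\mathbf Q)^{-1}$. For all $i,j,l$ we get
\begin{equation}\label{res}
\partial_lK_{ij}(s,s')=K_{il}(s,r^l)K_{lj}(r^l,s'),\qquad \partial_lk_i(s)=K_{il}(s,r^l)k_l(r^l).
\end{equation}
This implies (\ref{dar}). In each term of the Neumann series for (\ref{dress}), each argument of each factor is either set equal to some $r^l$ or integrated from $0$ to some $r^l$. If a factor is divisible by the $n$-th power of this argument, the term is divisible by $(r^l)^n$.

(b) By (\ref{dar}), a derivative at $0$ which is not a derivative of the Goursat data is a polynomial in derivatives with smaller multi-indices. The claim follows by induction.

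(c) Consider the Banach space of bounded holomorphic matrices $Q$ with zero diagonal. The map from $Q$ to the Goursat data of $\beta$ is holomorphic near $0$, and its differential at $0$ is the identity. So it has a local inverse. The map commutes with transposition, and hence so does the inverse. Finally, if $Q_{ii}=0$, then $\psi^m_i=f^m_i$ on the $r^i$-axis. $\Box$

Now let $X\setminus\{P\}$ contain disjoint coordinate discs $|z_i|<1$, $i=1,\dots,N$. For $|r^i|<1/8$ the odd function
$$y_i=(z_i^2-2r^i)^{1/2}$$
is univalent for $|z_i|\ge1/2$. Replace each disc $|z_i|<1/2$ by the domain in the $y_i$-plane enclosed by the image of its boundary. We obtain a family $X_r$ with the same $P$, $z$ and $a$-cycles. This is a local version of moving simple branch points in a Hurwitz space, compare \cite{Du,KK}.

Let $p_i$ be the point $y_i=0$ with the tangent vector $\partial/\partial y_i$. Differentiation in $r^i$ at a fixed point of the unchanged part of the surface extends to the $i$-th domain as $\partial_i-y_i^{-1}\partial/\partial y_i$. It preserves $z$ and the other $y_j$. Thus $X_r$ is a solution of (\ref{gt}).

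For a 1-form $\omega$ and $|s|<1/8$ put
$$(A_i\omega)(s)=\frac1{2\pi\sqrt{-1}}\oint(z_i^2-2s)^{-1/2}\,\omega,$$
where the contour is a circle $|z_i|=\mathrm{const}\in[1/2,1)$. The binomial expansion gives
\begin{equation}\label{abel}
A_i(z_i^{2k}dz_i)=c_ks^k,\qquad A_i(z_i^{2k+1}dz_i)=0,\qquad c_k=2^{-k}\binom{2k}{k}\ge1.
\end{equation}
Let $W^{reg}_{ij}$ be the restriction of the kernel of $X$ to the $i$-th and $j$-th discs, with $dz_i\,dz_i'/(z_i-z'_i)^2$ subtracted if $i=j$.

{\bf Proposition 3.2.} The datum (\ref{data}) of the family $X_r$ is $\mathcal D(Q,f)$, where
\begin{equation}\label{Qf}
Q_{ij}=(A_i\otimes A_j)W^{reg}_{ij},\qquad f^a_i=A_i\omega_a.
\end{equation}

{\bf Proof.} On $X_r$ put $\hat K_{ij}=(A_i\otimes A_j)W$ and $\hat k^a_i=A_i\omega_a$. For $i=j$ use two different circles. Their order is irrelevant, because $\oint(z^2-2s)^{-1/2}\,d(z^2-2s')^{-1/2}=0$.

If $\omega$ is holomorphic in the part of $X_r$ inside the circle, then $(A_i\omega)(r^i)=\omega(p_i)$ by the residue theorem. So (\ref{data}) is given by (\ref{dress}) with $\hat K,\hat k$ in place of $K,k$. For the same reason, applying the operators $A_i$ to (\ref{rauch}) shows that $\hat K,\hat k$ satisfy (\ref{res}).

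The operator $A_i\otimes A_i$ annihilates $dz\,dz'/(z-z')^2$, as one sees by moving the outer circle to infinity. Hence $\hat K=Q$ and $\hat k=f$ at $r=0$. These values and (\ref{res}) determine all Taylor coefficients in $r$. Therefore $\hat K=K$ and $\hat k=k$. $\Box$

\section{Bergman kernels with prescribed jets}

Take a finite graph, with loops and multiple edges allowed, and a Riemann sphere $S_i$ for each vertex $i$. Denote the reverse of an oriented edge $e$ by $\bar e$. For each $e$ choose a finite point $u_e$, called an end, on the sphere where $e$ starts. Choose radii $\rho_e=\rho_{\bar e}\le1$ such that the discs $|z-u_e|\le2\rho_e$ are disjoint. Let $\tau_e=\tau_{\bar e}$ be complex numbers with
$$\|\tau\|:=\sum_e|\tau_e|/\rho_e^2<1,$$
where the sum is over oriented edges.

Delete the edges with $\tau_e=0$. For the others, remove the discs $|z-u_e|<|\tau_e|^{1/2}$ and glue their boundaries by
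$$\gamma_e(z)=u_{\bar e}-\frac{\tau_e}{z-u_e}.$$
We get a compact surface $X$, possibly disconnected, whose total genus is the first Betti number of the graph. As $a$-cycles we take the seams of the edges outside a spanning forest. We set $W=0$ between different components.

A path $e_1,\dots,e_l$ is reduced if $e_{k+1}\ne\bar e_k$ for all $k$. We associate with it
$$\gamma=\gamma_{e_l}\circ\dots\circ\gamma_{e_1},\qquad |\gamma|=\prod_k|\tau_{e_k}|/\rho_{e_k}^2.$$
The sum of $|\gamma|$ over paths of length $l$ is at most $\|\tau\|^l$. The series in the next statement is the classical one for Schottky groups, see \cite[Chapter 5]{BB}. Expansions for general plumbing are given in \cite{HN}.

{\bf Proposition 4.1.} For $z\in S_i$ and $w\in S_j$ we have
\begin{equation}\label{ser}
W(z,w)=\sum_\gamma\frac{\gamma'(z)\,dz\,dw}{(\gamma(z)-w)^2}.
\end{equation}
The sum is over reduced paths from $i$ to $j$, including the empty path if $i=j$. If $l\ge1$ and $|z-u_{e_1}|\ge|\tau_{e_1}|^{1/2}$, then
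\begin{equation}\label{est}
|\gamma(z)-u_{\bar e_l}|\le|\tau_{e_l}|^{1/2}\le\rho_{e_l},\qquad
|\gamma'(z)|\le\frac{\min(\rho_{e_1},\rho_{e_l})^2}{|z-u_{e_1}|^2}\,|\gamma|.
\end{equation}

{\bf Proof.} Put $z^{(0)}=z$ and $z^{(k)}=\gamma_{e_k}(z^{(k-1)})$. Then
\begin{equation}\label{prod}
\gamma'(z)=\prod_{k=1}^l\frac{\tau_{e_k}}{(z^{(k-1)}-u_{e_k})^2}.
\end{equation}
By induction, $|z^{(k)}-u_{\bar e_k}|\le|\tau_{e_k}|^{1/2}$ and $|z^{(k)}-u_{e_{k+1}}|\ge\max(\rho_{e_k},\rho_{e_{k+1}})$ for $k\geq1$. Replace all these maxima by their first arguments, or all by their second arguments. This gives (\ref{est}).

Fix $w$ off the seams. By (\ref{est}) the sum over nonempty paths converges uniformly up to the seams, and the only pole of (\ref{ser}) is at $z=w$. Composition with $\gamma_e$ is a bijection between the sets of reduced paths starting at the two vertices of $e$. So (\ref{ser}) is a differential on $X$. Every term is exact in $z$, so its periods along the seams vanish. These properties characterize $W$. $\Box$

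{\bf Proposition 4.2.} There is an absolute constant $C$, and for each finite set $I$ there is $\delta>0$, with the following property. Let $R_{ij}(z,w)=R_{ji}(w,z)$, $i,j\in I$, be holomorphic and bounded by $\delta$ for $|z|,|w|<4$. Then for every $n\ge1$ there is a compact surface of total genus at most $C|I|^2n^2$ with disjoint coordinate unit discs indexed by $I$, such that

-- $W^{reg}_{ij}$ and $R_{ij}\,dz\,dw$ have the same $n$-jet;

-- $|W^{reg}_{ij}/dz\,dw|\le16$ for $|z|,|w|\le1/2$.

Suppose that a transformation $\sigma$ of order three maps the discs to one another by rotations, acts freely on the union of their boundaries and preserves $R\,dz\,dw$. Then $W$ can be chosen $\sigma$-invariant.

The linear part of the proof expands a function in simple fractions, in the manner of Wolff series and of the atomic decompositions of \cite{CR}. The main point is to choose norms in which the whole series (\ref{ser}) is bounded independently of $n$.

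{\bf Proof.} {\it Step 1: a norm on jets.} Let $\mathcal P$ be the space of collections
$$\varphi_{ij}(u,u')=\sum_{0\le k,l<n}\varphi_{ij}^{kl}\,u^{-k-2}u'^{\,-l-2},\qquad \varphi_{ij}(u,u')=\varphi_{ji}(u',u).$$
We identify $n$-jets of symmetric kernels $R_{ij}=\sum R^{kl}_{ij}z^kw^l$ with elements of $\mathcal P^*$ by
$$\langle R,\varphi\rangle=\sum_{i,j,k,l}\frac{R^{kl}_{ij}\varphi^{kl}_{ij}}{(k+1)(l+1)}.$$
A term $(z-u)^{-2}(w-u')^{-2}$ in $R_{ij}$ contributes $\varphi_{ij}(u,u')$ to this sum.

Let $\mu(d)$ be the maximum of all $|\varphi_{ij}|$ for $|u|,|u'|\ge1+d$. It is attained at a point with $|u|=|u'|=1+d$. Let $d$ run over $1,\frac12,\frac14,\dots,d_0$, where $\frac1{2n}<d_0\le\frac1n$. Put
$$\|\varphi\|=\max_d\,d^4\mu(d),$$
and give $\mathcal P^*$ the dual norm. For each of these $d$ we have
\begin{equation}\label{half}
\mu(d/2)\le55\,d^{-4}\|\varphi\|.
\end{equation}
This is clear for $d\ne d_0$. For $d=d_0$, the maximum principle for the polynomial $(uu')^{n+1}\varphi_{ij}$ gives $\mu(d_0/2)\le(1+d_0)^{2n+2}\mu(d_0)\le\exp(4)\mu(d_0)$.

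{\it Step 2: the graph.} Take one sphere $S_i$ for each $i\in I$, and put $\eta=1/2000$. For each $d$ choose an $\eta d$-net with $O(|I|/d)$ points in the union of the circles $|z|=1+d$ on these spheres. For every ordered pair of points of the net introduce an edge, with ends within $\eta d$ of the two points. For this edge put $d_e=d$ and $\rho_e=cd^2$. The total number of edges is $O(|I|^2n^2)$.

We choose the ends one at a time. The discs of radius $4cd^2$ about the ends already chosen for the same $d$ have total area $O(|I|^2c^2d^2)$. This is less than $\pi\eta^2d^2$ for a small $c=c(|I|)<\eta$, so the next end can be placed outside them. Different values of $d$ use disjoint annuli. Thus the discs $|z-u_e|\le2\rho_e$ are disjoint and lie in $|z|\ge1+d_e/2$.

In the presence of $\sigma$ we take invariant nets and choose the ends one orbit at a time. The ends in one orbit lie on different spheres or differ by a rotation through $\pm2\pi/3$, so their discs are disjoint too.

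{\it Step 3: the uniform bound.} Let $J(\tau)\in\mathcal P^*$ be the $n$-jet of $W^{reg}$. Consider a nonempty path from $i$ to $j$, and put $\Psi(z,u')=\int_z^\infty\varphi_{ij}(u,u')\,du$. The contribution of the path to $\langle J(\tau),\varphi\rangle$, multiplied by $2\pi\sqrt{-1}$, is
$$\oint_{|z|=1}\gamma'(z)\Psi(z,\gamma(z))\,dz=
\oint_{|z-u_{e_1}|=\rho_{e_1}}\gamma'(z)\Big(\int_{u_{e_1}}^z\varphi_{ij}(u,\gamma(z))\,du\Big)dz.$$
Here we moved the contour through infinity, where the integrand is $O(z^{-3})$. We also used that $\Psi(u_{e_1},\gamma(z))\,d\gamma(z)$ is exact. By (\ref{est}) and (\ref{half}), the modulus of the contribution is at most
$$\min(\rho_{e_1},\rho_{e_l})^2\,|\gamma|\cdot55\min(d_{e_1},d_{e_l})^{-4}\|\varphi\|=55c^2|\gamma|\,\|\varphi\|.$$
Hence $J$ is holomorphic in the ball $\|\tau\|<1/2$, with $\|J\|\le55c^2$ and $J(0)=0$. Let $L=dJ(0)$. The Cauchy estimates give
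\begin{equation}\label{lip}
\|dJ(\tau)-L\|\le C_1\|\tau\|\qquad\text{for }\|\tau\|<1/4,
\end{equation}
with $C_1$ independent of $n$.

{\it Step 4: the linear part.} By (\ref{ser}) we have $\langle L\tau,\varphi\rangle=\sum_e\tau_e\varphi(u_e,u_{\bar e})$. Choose $d$ and a point with $|u|=|u'|=1+d$ at which $d^4|\varphi_{ij}(u,u')|=\|\varphi\|$. Some edge with $d_e=d$ has its ends within $2\eta d$ of $u$ and $u'$. By (\ref{half}) and the Cauchy estimates, both partial derivatives of $\varphi_{ij}$ are bounded by $220d^{-5}\|\varphi\|$ for $|u|,|u'|\ge1+3d/4$. So for this edge
$$\rho_e^2\,|\varphi(u_e,u_{\bar e})|\ge c^2(1-880\eta)\|\varphi\|\ge c^2\|\varphi\|/2.$$
By the Hahn--Banach theorem, the image under $L$ of the closed unit ball contains the ball of radius $c^2/2$. Thus every $\ell\in\mathcal P^*$ has a preimage of norm at most $C_2\|\ell\|$, where $C_2=2/c^2$.

{\it Step 5: solving $J(\tau)=\ell$.} Let $\ell$ be the jet of $R$. We have $|R_{ij}^{kl}|\le4^{-k-l}\delta$ and $|\varphi_{ij}^{kl}|\le2^{k+l+4}\|\varphi\|$, so $\|\ell\|\le64|I|^2\delta$. Fix $\delta_1\in(0,1/4)$ with $C_1C_2\delta_1\le1/2$, and then $\delta$ with $128C_2|I|^2\delta\le\delta_1$. Neither number depends on $n$.

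We use the iteration of Graves \cite{Gr}. Put $\tau^{(0)}=0$ and choose $\tau^{(k+1)}$ by Step 4 so that
$$L(\tau^{(k+1)}-\tau^{(k)})=\ell-J(\tau^{(k)}).$$
By (\ref{lip}) and induction, $\|\ell-J(\tau^{(k)})\|\le2^{-k}\|\ell\|$ and $\|\tau^{(k)}\|\le2C_2\|\ell\|\le\delta_1$. The sequence converges to a solution. For $|z|,|w|\le1/2$ the term of a nonempty path in (\ref{ser}) is at most $16|\gamma|$ by (\ref{est}). This gives the bound on $W^{reg}$.

Finally, $\sigma$ acts on $\tau$ by permuting the entries and multiplying them by numbers of modulus one, and $J$ is equivariant. Averaging each correction over the powers of $\sigma$ keeps all the estimates and gives an invariant solution. $\Box$

\section{Universality of hydrodynamic reductions}

{\bf Proposition 5.1.} Let $(\beta,\psi)$ be a Darboux datum with all $\psi^1_i(0)\ne0$, and let $\lambda$ be its speeds. There are a polydisc $U\ni0$ and a constant $C_0$ with the following property. For every $n\ge M$ the hierarchy (\ref{wh}) has an $N$-component hydrodynamic reduction on $U$ of genus $g\le CN^2n^2$, whose speeds $\lambda^{(n)}$ have the same $n$-jet as $\lambda$ and satisfy
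$$\sup_U|\lambda^{(n)}-\lambda|\le C_0\,2^{-n}.$$
Here $C$ is an absolute constant, and the reduction can be chosen as follows.

(a) If the datum is symmetric, it is a GT reduction with times $t_1,t_2,\dots,t_M$.

(b) For any datum, it is the restriction of a $3N$-component GT reduction with times $t_1,t_4,\dots,t_{3M-2}$ to an invariant $N$-dimensional subspace. The flow $\lambda_m$ corresponds to the time $t_{3m-2}$.

{\bf Proof.} By Remark 2.1 and Proposition 3.1 we may assume that $(\beta,\psi)=\mathcal D(Q,f)$, where $Q$ and $f$ are as small as we wish for $|s|,|s'|<32$. This rescaling is done once and does not depend on $n$.

(a) Write $Q_{ij}=\sum Q_{ij}^{kl}s^ks'^{\,l}$ and $f^a_i=\sum f_i^{a,k}s^k$. Let $I=\{0,1,\dots,N\}$. Define a symmetric kernel by $R_{00}=0$ and
\begin{equation}\label{R}
R_{ij}=\sum_{k,l}\frac{Q^{kl}_{ij}}{c_kc_l}z^{2k}w^{2l},\qquad
R_{i0}=\sum_{a,k}\frac{f^{a,k}_i}{c_k}z^{2k}w^{a-1},\qquad i,j\ne0.
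\end{equation}
Since $c_k\ge1$, we may assume that it is bounded by $\delta$ for $|z|,|w|<4$.

Apply Proposition 4.2 with $3n$ in place of $n$. Take the centre and the coordinate of the disc with index $0$ as $P$ and $z$. Since $R_{i0}(0,0)=\psi^1_i(0)\ne0$, all the discs lie on one component $X$. Its genus is $O(N^2n^2)$.

By Proposition 3.2 the datum of the family $X_r$ is $\mathcal D(\hat Q,\hat f)$, with $\hat Q,\hat f$ given by (\ref{Qf}). By (\ref{abel}), the pairs $(\hat Q,\hat f)$ and $(Q,f)$ have the same $n$-jet. By Proposition 3.1(a) the same holds for their data, and hence for their speeds.

The bound on $W^{reg}$ bounds $\hat Q$ and $\hat f^1,\dots,\hat f^M$ for $|s|,|s'|\le1/16$, independently of $n$. So the data $\mathcal D(\hat Q,\hat f)$ are uniformly bounded on a fixed polydisc. The values $\psi^1_i(0)\neq0$ do not depend on $n$, so the speeds are uniformly bounded on a smaller fixed polydisc. The difference $\lambda^{(n)}-\lambda$ vanishes to order $n$ at $0$. The Schwarz lemma now gives the estimate on the polydisc $U$ of half the radius.

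(b) Let $\zeta$ be a primitive cube root of unity. Introduce $3N$ indices $i\alpha$ with $\alpha\in\Z/3$, and put
$$\tilde Q_{i\alpha,j\alpha'}(s,s')=\tfrac13\big(\zeta^{\alpha'-\alpha}Q_{ij}(s,s')+\zeta^{\alpha-\alpha'}Q_{ji}(s',s)\big),\qquad
\tilde f^{\,3m-2}_{i\alpha}=\zeta^{-\alpha}f^m_i.$$
Set the other $\tilde f^a$ equal to zero. The matrix $\tilde Q$ is symmetric. Define $R$ from $(\tilde Q,\tilde f)$ by (\ref{R}).

Let $\sigma$ map the disc $i\alpha$ identically onto the disc $i(\alpha+1)$ and multiply the coordinate of the disc $0$ by $\zeta$. It preserves $R\,dz\,dw$, because $3m-2\equiv1$ modulo $3$. Proceeding as in (a) with a $\sigma$-invariant $W$, we get a $3N$-component GT reduction with datum $\mathcal D(\hat Q,\hat f)$. By invariance, $\hat Q_{i\alpha,j\alpha'}$ depends on $\alpha,\alpha'$ only through $\alpha'-\alpha$, and $\hat f^{\,3m-2}_{i\alpha}=\zeta^{-\alpha}\hat f^{\,3m-2}_{i0}$. Put
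$$Q^\circ_{ij}=\sum_\alpha\zeta^{-\alpha}\hat Q_{i0,j\alpha},\qquad f^{\circ m}_i=\hat f^{\,3m-2}_{i0}.$$

On the subspace $r^{i\alpha}=r^i$ the integral operator with kernel $\hat Q$ preserves vectors of the form $(\zeta^{-\alpha}k_i)$. It acts on them as the operator with kernel $Q^\circ$. Hence on this subspace
$$\hat\psi^{\,3m-2}_{i\alpha}=\zeta^{-\alpha}\psi^{\circ m}_i,\qquad\text{where }(\beta^\circ,\psi^\circ)=\mathcal D(Q^\circ,f^\circ).$$
The speeds of the time $t_{3m-2}$ are therefore $\psi^{\circ m}_i/\psi^{\circ1}_i$ for all three values of $\alpha$. So each solution of the $N$-component systems with these speeds gives a solution of the $3N$-component systems, and thus of (\ref{wh}). The restricted family is still immersed.

Since $\sum_\alpha\zeta^{-\alpha}\tilde Q_{i0,j\alpha}=Q_{ij}$, the pair $(Q^\circ,f^\circ)$ has the same $n$-jet as $(Q,f)$. It is bounded independently of $n$, and we conclude as in (a). $\Box$

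{\bf Remark 5.1.} Any differential identity for the speeds which holds for all reductions of (\ref{wh}) in all genera holds for all systems (\ref{hyd}), (\ref{speed}). An identity which holds for all GT reductions holds for all Egorov systems.

{\bf Example 5.1.} Let $N\ge3$ and $\lambda^i=i+r^i+r^1+\dots+r^N$. This system is semi-Hamiltonian, and $\Gamma_{ij}=-\Gamma_{ji}\neq0$. Every Egorov system satisfies $\Gamma_{12}\Gamma_{23}\Gamma_{31}=\Gamma_{21}\Gamma_{32}\Gamma_{13}$, and this identity fails here. So the system is not a limit of $N$-component GT reductions, but it is a limit of the reductions in (b).

\section{The least genus}

Let $V=\C[s]/(s^n)$. By Proposition 3.1 and Remark 2.1, Goursat data identify the set of $n$-jets of symmetric data with the vector space
$$\mathcal J_n=\bigoplus_{i<j}V\otimes V\ \oplus\ \bigoplus_iV\otimes\C^M.$$
We say that a jet occurs in genus $g$ if it is the jet of the datum (\ref{data}), with $a=1,\dots,M$, for a solution of (\ref{gt}) of genus $g$.

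{\bf Proposition 6.1.} If $g<\frac16N(N-1)n^2-\frac23Nn$, then the jets occurring in genus $g$ form a set of measure zero in $\mathcal J_n$.

{\bf Proof.} To compute $\beta$ we need only the part of (\ref{gt}) in which $v$ are the moduli of $X$. This part is a closed system. In genus $0$ we use the coordinate $1/z+O(z)$ to see this, and in genus $1$ the normalized flat coordinate centred at $P$. There are at most $3g$ moduli.

As in Proposition 3.1(b), the $n$-jet of $(v,p_i,\nu_i)$ is a holomorphic function of $v(0)$ and of the numbers $\partial_i^kp_i(0)$, $\partial_i^k\nu_i(0)$ with $0\le k<n$. So the jets of $\beta$ lie in countably many holomorphic images of manifolds of dimension at most $3g+2Nn$. This is less than $N(N-1)n^2/2$. $\Box$

{\bf Proposition 6.2.} Let $n$ be a positive multiple of $3$. Every element of $\mathcal J_n$ occurs in every genus
$$g\ge\tfrac16N(N-1)n^2+N(M+3)n+2N^2.$$

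Rounding $n$ up to a multiple of $3$, we obtain (\ref{sharp}) from these two statements.

In the proof almost every handle must contribute all three of its moduli. We arrange this by tiling an $n\times n$ matrix with triples of entries. Similar tilings are used to compute dimensions of secant varieties \cite{Dr}. We also make the contributions of the handles cancel, so that a whole neighbourhood of the zero jet is reached.

{\bf Proof.} For $|u|>1$ put
$$\xi(u)=\sum_{k<n}(2k+1)c_ku^{-2k-2}s^k\in V,\qquad \chi(u)=(u^{-2},2u^{-3},\dots,Mu^{-M-1})\in\C^M.$$
By (\ref{abel}), $\xi(u)$ is the jet of $A_i(dz_i/(z_i-u)^2)$. Choose $n$ points with distinct squares, and denote the corresponding values of $\xi$ by $\xi_k$, $k\in\Z/n$. They form a basis of $V$ by the Vandermonde formula.

{\it Step 1: the leading term.} We glue spheres $S_0,\dots,S_N$, which carry the unit discs, and some auxiliary spheres. The disc on $S_0$ provides $P$ and $z$. We allow three kinds of edges.

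-- Each auxiliary sphere $\Sigma$ is joined to a single sphere $S_i$, $i\ge1$, by several edges. They have ends $u_e\in S_i$ and $y_e\in\Sigma$, and $\tau_e=\epsilon\theta_e$. Summing over these edges, we put
$$\xi_\Sigma(y)=\sum_e\frac{\theta_e\,\xi(u_e)}{(y-y_e)^2}.$$

-- A bridge joins points $y\in\Sigma$ and $y'\in\Sigma'$ of auxiliary spheres attached to $S_i$ and $S_j$, $i<j$. It has $\tau=\epsilon\theta$.

-- A direct edge joins points $u\in S_i$ and $u'\in S_j$. It has $\tau=\epsilon^3\theta$.

Suppose that the ends on each sphere are distinct. The Goursat data of $X_r$ then have an $n$-jet which is holomorphic in $\epsilon$ and in all parameters. We claim that it equals
\begin{equation}\label{lead}
\epsilon^3(\Lambda+O(\epsilon)),
\end{equation}
where $\Lambda\in\mathcal J_n$ is the sum of the following contributions. A bridge contributes $\theta\,\xi_\Sigma(y)\otimes\xi_{\Sigma'}(y')$ to the block $(i,j)$. A direct edge with $1\le i<j$ contributes $\theta\,\xi(u)\otimes\xi(u')$ to this block. A direct edge from $S_i$, $i\geq1$, to $S_0$ contributes $\theta\,\xi(u)\otimes\chi(u')$ to the $i$-th block $V\otimes\C^M$.

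Indeed, a path from $S_i$ to $S_j$ with $i\ne j$ gives a term $O(\epsilon^3)$ in (\ref{ser}). The term is $O(\epsilon^4)$ unless the path is a direct edge or consists of three edges with a bridge in the middle. Formula (\ref{prod}) gives the stated contributions of these paths to $Q_{ij}$ and $f_i$. Also $Q_{ii}=O(\epsilon^2)$, so the higher terms of the Neumann series for (\ref{dress}) are $O(\epsilon^5)$. This proves (\ref{lead}).

The expression $\Lambda$ makes sense even when some ends coincide, provided that the ends of bridges differ from the points $y_e$.

{\it Step 2: a nondegenerate zero of $\Lambda$.} Put $\tilde\xi_k=\xi_k+\eta\xi_{k+1}$. Consider the $n^2$ tensors
\begin{equation}\label{tile}
\tilde\xi_k\otimes\xi_l,\qquad \tilde\xi_k\otimes\xi_{l+1},\qquad \xi_{k+1}\otimes\tilde\xi_l,\qquad k\equiv l\pmod 3.
\end{equation}
For $\eta=0$ these are all the tensors $\xi_k\otimes\xi_l$, each taken once. Fix a small $\eta\ne0$ for which they still form a basis of $V\otimes V$.

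To each $S_i$, $i\ge1$, attach spheres $L_k^i$, $k\in\Z/n$, by two edges each, so that
$$\xi_{L^i_k}(y)=\frac{\xi_k}{(y-1)^2}+\frac{\eta\,\xi_{k+1}}{(y+1)^2}.$$
The value of this function at $0$ is $\tilde\xi_k$. Together with the derivative at $0$ it spans $\langle\xi_k,\xi_{k+1}\rangle$. Attach also spheres $Y^i_\alpha$, $\alpha\in\Z/3$, by $2n/3$ edges each with $\theta_e\neq0$, so that $\xi_{Y^i_\alpha}(0)=\sum_{k\equiv\alpha}\tilde\xi_k$.

For $i<j$ and $k\equiv l\pmod3$, join $L^i_k$ to $L^j_l$ by a bridge with $(\theta,y,y')=(1,0,0)$. Join $Y^i_\alpha$ to $Y^j_\alpha$ by a bridge with $(\theta,y,y')=(-1,0,0)$. The block $(i,j)$ of $\Lambda$ is then
$$\sum_{k\equiv l}\tilde\xi_k\otimes\tilde\xi_l-\sum_\alpha\Big(\sum_{k\equiv\alpha}\tilde\xi_k\Big)\otimes\Big(\sum_{l\equiv\alpha}\tilde\xi_l\Big)=0.$$
Finally, join each $S_i$, $i\ge1$, to $S_0$ by $Mn$ direct edges with $\theta=0$, such that their tensors $\xi(u)\otimes\chi(u')$ form a basis of $V\otimes\C^M$.

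Let $\Theta$ consist of the parameters $(\theta,y,y')$ of the bridges between the spheres $L^i_k$ and of the parameters $\theta$ of these direct edges. There are $\dim\mathcal J_n$ of them. The image of $\partial\Lambda/\partial\Theta$ contains the tensors (\ref{tile}) in each block $(i,j)$, and it contains each block $V\otimes\C^M$. So $\Lambda=0$ and $\partial\Lambda/\partial\Theta$ is invertible.

{\it Step 3: separating the ends.} Add one more direct edge for each pair of distinct spheres among $S_0,\dots,S_N$. This adds a vector $B$ to $\Lambda$. For small $B\in\mathcal J_n$ the equation $\Lambda+B=0$ has a solution $\Theta(B)$, and the map $B\mapsto\Theta(B)$ is locally biholomorphic.

We need finitely many linear functions of $\Theta$ to be nonzero. These are the differences of the ends of bridges on each $L^i_k$, and the parameters $\theta$ of the direct edges from Step 2. As functions of $B$ they vanish at $0$ and have nonzero differentials there. The vectors $B$ given by the new edges form a cone which spans $\mathcal J_n$ and is a holomorphic image of a connected manifold. So a generic vector of this cone is annihilated by none of the differentials. We take for $B$ a small multiple of such a vector.

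Now move the ends on the spheres $S_i$ and $Y^i_\alpha$ slightly to make them distinct, and correct $\Theta$ by the implicit function theorem. We obtain a configuration with distinct ends and all $\theta\ne0$. Its leading term is zero and has invertible derivative in $\Theta$.

{\it Step 4: conclusion.} The graph is connected. It has $1+N(n+4)$ vertices and
$$4Nn+\frac{N(N-1)}2\Big(\frac{n^2}3+3\Big)+NMn+\frac{N(N+1)}2$$
edges. So the genus is $\frac16N(N-1)n^2+N(M+3)n+2N^2-5N$. Adding direct edges from $S_0$ to itself raises it to any larger value without changing the leading term.

By (\ref{lead}) and the inverse function theorem, for a fixed small $\epsilon\ne0$ the jets obtained by varying $\Theta$ fill a neighbourhood of $0$ in $\mathcal J_n$. The set of jets occurring in genus $g$ is invariant under all $T_\kappa$. By Remark 2.1 it is the whole of $\mathcal J_n$. $\Box$

{\bf Remark 6.1.} The passage to a limit in Proposition 5.1(a) is unavoidable at the level of data. Choose the Taylor coefficients of symmetric Goursat data independently and uniformly in the unit disc. By Proposition 6.1, with probability one the resulting datum does not come from a solution of (\ref{gt}) in any genus.

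{\bf Remark 6.2.} The optimality proved here concerns the order of contact of GT reductions with symmetric data. We do not determine the best rate of uniform convergence, or the best constant for nonsymmetric data.

\end{document}
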